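\documentclass[11pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{smallcaps}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{smallcaps}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\up}[2]{\lceil #1 \rceil_{#2}}
\newcommand{\down}[2]{\lfloor #1 \rfloor_{#2}}

\title{\textbf{Resource-Constrained Joint Replenishment \\ via Midpoint Policies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In the resource-constrained joint replenishment problem, several commodities share a joint ordering cost and compete for resources that limit how often they can be ordered. Segev (2026) proved that this problem admits a polynomial-time approximation within factor $\frac{5}{6\ln 2} < 1.2023$. His proof rounds a convex relaxation to a randomly shifted grid, evaluates three expectations by piecewise integration, and then derandomizes by minimizing a piecewise-convex function.

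\medskip \noindent We give a short deterministic proof of this theorem, using the same grid. For $n$ commodities, we write down at most $2n$ feasible policies and assign them explicit weights, whose sum exceeds $\ln 2$. Two telescoping sums then show that the weighted total of their costs is at most $\frac{5}{6}$ times the value of the relaxation. The argument needs no random shift, no integration, and no derandomization.
\end{abstract}

\tableofcontents

\newpage
\section{Introduction}

The joint replenishment problem asks how to time the orders of several commodities when every order, whatever its contents, triggers a common setup cost. Ordering commodities together saves on this cost, but it moves each of them away from its own ideal cycle. Resource constraints, such as limits on setup hours or receiving capacity, make this compromise harder to reach. Shortening a cycle may now violate a constraint, whereas lengthening it inflates inventory. This paper gives a simple proof of the approximation guarantee that \citet{Segev26} obtained for the constrained problem.

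\subsection{Model formulation}

\paragraph{The joint replenishment problem.} We are given a joint ordering cost $K_0 \geq 0$ and $n$ commodities, where commodity $i \in [n]$ has an ordering cost $K_i > 0$ and a holding cost coefficient $H_i > 0$. A policy is a vector $T = (T_1, \ldots, T_n)$ of positive reals, under which commodity $i$ is ordered at times $0, T_i, 2T_i, \ldots$. Define the density of a set $A \subseteq [0,\infty)$ as $\lim_{\Delta \to \infty} |A \cap [0,\Delta]| / \Delta$, and let $J(T)$ be $K_0$ times the density of the times at which some commodity is ordered. The long-run average cost of $T$ is
\[ F(T) ~~=~~ J(T) + \sum_{i \in [n]} \left( \frac{K_i}{T_i} + H_i T_i \right) \ . \]

\paragraph{Incorporating resource constraints.} There are also $D$ resources, each available at unit rate, and one order of commodity $i$ consumes $\alpha_{id} \geq 0$ units of resource $d$. A policy is called feasible when $\sum_{i \in [n]} \alpha_{id} / T_i \leq 1$ for all $d \in [D]$, and we seek a feasible policy of minimum cost. Note that lengthening time intervals preserves feasibility.

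\subsection{Known approximability results} \label{subsec:known}

\paragraph{The classics.} Without resource constraints, power-of-$2$ policies come within a few percent of optimal \citep{Roundy85, JacksonMM85}. With such constraints, \citet{Roundy89} obtained a ratio of $\frac{1}{\ln 2} \approx 1.4427$ by rounding a convex relaxation in polynomially many ways and keeping the best outcome. \citet{TeoB01} rederived this ratio by randomized rounding and treated submodular ordering costs as well.

\paragraph{Recent progress.} The unconstrained problem now has an approximation scheme \citep{Segev25a}. For the constrained problem, \citet{Segev25b} lowered the ratio to $1.417$, and \citet{Segev26} reached $\frac{5}{6 \ln 2}$, the best guarantee that we know of for arbitrary $D$. His algorithm rounds up to a randomly scaled copy of the grid $\ldots, 2, 3, 4, 6, 8, 12, \ldots$.

Setting aside the weaker bounds developed in that paper, its proof has three stages. First, the joint ordering density is expressed by inclusion-exclusion over least common multiples (Claim~2.1 there). Second, the expected rounded interval, its expected reciprocal, and the expected density are computed by piecewise integration (Claim~4.1), and then evaluated for the grid above. Third, the scale is derandomized by listing the breakpoints of the cost bound and minimizing over each of its convex pieces (Section~5). We are not aware of any other proof.

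\subsection{Main contributions}

Our contribution is a simpler proof of the following result.

\begin{theorem}[{\citealp[Thm.~1.1]{Segev26}}] \label{thm:main}
For any number of resources, a feasible policy whose cost is at most $\frac{5}{6 \ln 2} < 1.2023$ times the optimum can be computed in deterministic polynomial time.
\end{theorem}

\paragraph{A single rule for ordering costs.} We observe that the multiples of all grid points above a grid point $g$ have density exactly $1/g$. The joint ordering cost can therefore be treated as one more individual ordering cost, and it needs no averaging calculation of its own.

\paragraph{Midpoint policies.} We place one candidate scale at the geometric midpoint of each pair of consecutive breakpoints. At such a midpoint, a single weight makes both the holding costs and the ordering costs telescope. This finite identity replaces the second and third stages above, since the policies that we average over are the very ones that the algorithm tries.

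\paragraph{What is borrowed.} The grid, the constant, and the two density values behind Claim~\ref{clm:density} are due to \citet{Segev26}. The relaxation, and the idea of bounding the best of several shifted roundings by an average, go back to \citet{Roundy85, Roundy89}; see also \citet{TeoB01}. Inequality~\eqref{eqn:total_weight} rests on the classical comparison between the geometric and logarithmic means \citep[see][]{Carlson72}. We prove everything that we need from these sources. Segev also shows that his parameters are optimal within a family of interleaved grids (Lemma~4.3 there). That statement is separate from Theorem~\ref{thm:main}, and we neither use nor reprove it.

\section{Midpoint Policies} \label{sec:midpoint}

This section proves Theorem~\ref{thm:main}. We round a solution of the convex relaxation in at most $2n$ ways and show that one of the resulting policies is cheap. The two claims used along the way are verified in Sections~\ref{subsec:proof_density} and~\ref{subsec:proof_telescope}.

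\subsection{The convex relaxation}

For a positive vector $t = (t_1, \ldots, t_n)$, write $t_0 = \min_{i \in [n]} t_i$, and consider the convex program
\begin{equation} \tag{P} \label{eqn:relax}
\text{minimize} \quad \Psi(t) ~=~ \sum_{i=0}^n \frac{K_i}{t_i} + \sum_{i=1}^n H_i t_i \quad \text{over all feasible } t \ .
\end{equation}
Viewed as a policy, $t$ places an order at every multiple of $t_0$. Hence $\Psi(t) \leq F(t)$, and $\opt\eqref{eqn:relax}$ is a lower bound on the optimal cost. From now on, $t$ is a fixed feasible vector, which the algorithm obtains by solving~\eqref{eqn:relax}.

\subsection{Rounding procedure}

\paragraph{The grid.} Let $\calG = \{ 2^p, \, 3 \cdot 2^p : p \in \bbZ \}$. Note that $2\calG = \calG$ and that $2, 3, 4$ are consecutive points of $\calG$. For a scale $\sigma > 0$ and a positive $x \notin \sigma\calG$, we denote the two neighbors of $x$ in $\sigma\calG$ by $\down{x}{\sigma} < x < \up{x}{\sigma}$.

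\begin{claim} \label{clm:density}
For every $g \in \sigma\calG$, the set of all nonnegative integer multiples of points in $\sigma\calG \cap (g, \infty)$ has density $1/g$.
\end{claim}

\paragraph{Breakpoints and midpoints.} The scales $\sigma$ for which some $t_i$ lies in $\sigma\calG$ form the set of breakpoints $\calB = \{ t_i / g : i \in [n], \, g \in \calG \}$. This set satisfies $2\calB = \calB$, and it has $N \leq 2n$ points in $[1,2)$, since each commodity contributes two. We may thus list $\calB$ in increasing order as $(s_j)_{j \in \bbZ}$, with $s_0, \ldots, s_{N-1} \in [1,2)$ and $s_{j+N} = 2 s_j$. The geometric midpoints $\sigma_j = \sqrt{s_{j-1} s_j}$ all lie outside $\calB$.

\paragraph{Creating $T^1, \ldots, T^N$.} For $j \in [N]$, the midpoint policy $T^j$ is given by $T^j_i = \up{t_i}{\sigma_j}$. It is feasible because $T^j_i > t_i$. All of its intervals are points of $\sigma_j \calG$ above $\down{t_0}{\sigma_j}$, so Claim~\ref{clm:density} gives $J(T^j) \leq K_0 / \down{t_0}{\sigma_j}$. Since also $T^j_i > \down{t_i}{\sigma_j}$, we obtain
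\begin{equation} \label{eqn:cost_bound}
F(T^j) ~~\leq~~ U_j ~~:=~~ \sum_{i=0}^n \frac{K_i}{\down{t_i}{\sigma_j}} + \sum_{i=1}^n H_i \up{t_i}{\sigma_j} \ .
\end{equation}
The algorithm returns a policy $T^j$ for which $U_j$ is smallest.

\subsection{Performance guarantee}

Give index $j$ the weight $w_j = (s_j - s_{j-1}) / \sigma_j > 0$. Because $\sigma_j^2 = s_{j-1} s_j$, this weight turns both $\sigma_j$ and its reciprocal into differences:
\begin{equation} \label{eqn:differences}
w_j \sigma_j ~=~ s_j - s_{j-1} \qquad \text{and} \qquad \frac{w_j}{\sigma_j} ~=~ \frac{1}{s_{j-1}} - \frac{1}{s_j} \ .
\end{equation}
As a result, the weighted sum of each term in~\eqref{eqn:cost_bound} telescopes.

\begin{claim} \label{clm:telescope}
For every $x \in \{ t_0, t_1, \ldots, t_n \}$,
\[ \sum_{j \in [N]} w_j \up{x}{\sigma_j} ~=~ \frac{5x}{6} \qquad \text{and} \qquad \sum_{j \in [N]} \frac{w_j}{\down{x}{\sigma_j}} ~=~ \frac{5}{6x} \ . \]
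\end{claim}

\begin{lemma} \label{lem:rounding}
Let $W = \sum_{j \in [N]} w_j$. Then $\min_{j \in [N]} U_j \leq \frac{5}{6W} \cdot \Psi(t) < \frac{5}{6 \ln 2} \cdot \Psi(t)$.
\end{lemma}
\begin{proof}
Applying Claim~\ref{clm:telescope} to each term of $U_j$ gives $\sum_{j \in [N]} w_j U_j = \frac{5}{6} \cdot \Psi(t)$, which implies the first inequality. For the second, let $\ell_j = \ln (s_j / s_{j-1})$. Then $w_j = e^{\ell_j/2} - e^{-\ell_j/2} = 2 \sinh(\ell_j / 2) > \ell_j$, and therefore
\begin{equation} \label{eqn:total_weight}
W ~~>~~ \sum_{j \in [N]} \ell_j ~~=~~ \ln \frac{s_N}{s_0} ~~=~~ \ln 2 \ ,
\end{equation}
as required.
\end{proof}

Theorem~\ref{thm:main} follows by taking $t$ to be an optimal solution to~\eqref{eqn:relax}. Given $t$, the algorithm only sorts at most $2n$ breakpoints and evaluates at most $2n$ sums of the form~\eqref{eqn:cost_bound}. Here, as in \citet{Segev26}, we regard the convex program as solved exactly and compute with real numbers. Appendix~\ref{app:precision} removes this convention at no loss in the ratio.

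\subsection{Proof of Claim~\ref{clm:density}} \label{subsec:proof_density}

The claim is unaffected by a change of time unit, so we may assume that $\sigma = 1$ and $g \in \{2, 3\}$. The points of $\calG$ above $2$ are $3$, $4$, and their repeated doublings. Their multiples repeat with period $12$ and meet $(0,12]$ in $\{3, 4, 6, 8, 9, 12\}$, which gives density $\frac{1}{2}$. Likewise, the points above $3$ are $4$, $6$, and their repeated doublings, whose multiples meet $(0,12]$ in $\{4, 6, 8, 12\}$, which gives density $\frac{1}{3}$. \qed

\subsection{Proof of Claim~\ref{clm:telescope}} \label{subsec:proof_telescope}

Since $w_{j+N} = w_j$ and $\sigma_{j+N} \calG = \sigma_j \calG$, we may sum over any $N$ consecutive indices. Now $x$ equals $t_i$ for some $i \in [n]$, so $\frac{x}{4}$, $\frac{x}{3}$, and $\frac{x}{2}$ are breakpoints, say $s_a$, $s_b$, and $s_{a+N}$. The neighbors of $x$ in $\sigma_j \calG$ are $3\sigma_j$ and $4\sigma_j$ when $a < j \leq b$, and they are $2\sigma_j$ and $3\sigma_j$ when $b < j \leq a+N$. Thus, by~\eqref{eqn:differences},
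\begin{align*}
\sum_{j=a+1}^{a+N} w_j \up{x}{\sigma_j} ~~&=~~ 4 \left( \frac{x}{3} - \frac{x}{4} \right) + 3 \left( \frac{x}{2} - \frac{x}{3} \right) ~~=~~ \frac{5x}{6} \ , \\
\sum_{j=a+1}^{a+N} \frac{w_j}{\down{x}{\sigma_j}} ~~&=~~ \frac{1}{3} \left( \frac{4}{x} - \frac{3}{x} \right) + \frac{1}{2} \left( \frac{3}{x} - \frac{2}{x} \right) ~~=~~ \frac{5}{6x} \ ,
\end{align*}
which proves the claim. \qed

\section{Concluding Remarks}

We close with two settings in which the same rounding argument applies.

\paragraph{Upward-closed constraints.} The rounding uses the resource constraints only through the fact that longer intervals remain feasible. As \citet{Segev26} noted for his policies, the guarantee therefore holds for any upward-closed feasible region over which $\Psi$ can be minimized efficiently.

\paragraph{Submodular ordering costs.} Suppose that ordering a set $S$ of commodities costs $K(S)$, where $K$ is monotone and submodular with $K(\emptyset) = 0$. Index the commodities so that $t_1 \leq \cdots \leq t_n$, and define $\Psi(t)$ and $U_j$ using $K_0 = 0$ and $K_i = K([i]) - K([i-1]) \geq 0$. Submodularity gives the greedy inequality $\sum_{i \in S} K_i \leq K(S)$ of \citet{Edmonds70}, so $\Psi(t)$ is still at most the cost of the policy $t$. Monotonicity gives $K(S) \leq \sum_{i \leq \max S} K_i$, so it suffices to pay $K_i$ whenever one of the commodities $i, \ldots, n$ is ordered. Under $T^j$, these times have density at most $1 / \down{t_i}{\sigma_j}$, by Claim~\ref{clm:density}. Hence inequality~\eqref{eqn:cost_bound} and Lemma~\ref{lem:rounding} hold unchanged.

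\phantomsection
\appendix
\section{Additional Proofs}

\subsection{Theorem~\ref{thm:main} in rational arithmetic} \label{app:precision}

We show that, for rational input, the same ratio is attained with polynomially many bit operations. The reason is that inequality~\eqref{eqn:total_weight} has room to spare. Let $\eps = \frac{1}{500 n^2}$. Using $2\sinh(\ell/2) \geq \ell + \ell^3/24$, the convexity of $\ell^3$ for $\ell \geq 0$, and the bounds $N \leq 2n$ and $(\ln 2)^2 > 0.48$, we get
\begin{equation} \label{eqn:slack}
W ~~\geq~~ \ln 2 + \frac{(\ln 2)^3}{24 N^2} ~~\geq~~ \left( 1 + \frac{1}{200 n^2} \right) \ln 2 ~~\geq~~ (1+\eps)^2 \ln 2 \ .
\end{equation}
We may therefore lose a factor of $1 + \eps$ twice.

\paragraph{Solving the relaxation.} We use a standard piecewise-linear approximation \citep[cf.][]{HochbaumS90}. Let $V$ be the value of $\Psi$ at the feasible vector whose entries all equal $1 + \sum_{i,d} \alpha_{id}$. In terms of the frequencies $f_i = 1/t_i$, every solution of value at most $V$ has $f_i \in I_i = [H_i / V, \, V / K_i]$. Let $\varphi_i$ be the piecewise-linear interpolant of $f \mapsto 1/f$ at the points $(1+\eps)^k H_i / V$ for $k = 0, 1, 2, \ldots$. On $I_i$, this function is convex, has polynomially many pieces, and satisfies $1/f \leq \varphi_i(f) \leq (1+\eps)/f$. Minimizing $K_0 f_0 + \sum_{i \in [n]} ( K_i f_i + H_i \varphi_i(f_i) )$ subject to $f_i \in I_i$, $f_i \leq f_0$, and $\sum_{i \in [n]} \alpha_{id} f_i \leq 1$ is thus a linear program of polynomial size. Its solution yields a rational feasible vector $t$ with $\Psi(t) \leq (1+\eps) \cdot \opt\eqref{eqn:relax}$.

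\paragraph{Approximating the midpoints.} The breakpoints, and hence the squares $\sigma_j^2$, are now rational. The multipliers $\down{t_i}{\sigma_j} / \sigma_j$ and $\up{t_i}{\sigma_j} / \sigma_j$, which belong to $\calG$, can be found exactly by comparing squares. Keeping these multipliers, replace $\sigma_j$ in both $T^j$ and $U_j$ by a rational number $\lambda_j \sigma_j$, where $1 \leq \lambda_j \leq 1 + \eps$. The policy stays feasible. On both sides of~\eqref{eqn:cost_bound}, ordering costs are divided by $\lambda_j$ and holding costs are multiplied by $\lambda_j$. So this inequality still holds, and its right-hand side is now a rational number of value at most $(1+\eps) U_j$. By Lemma~\ref{lem:rounding} and inequality~\eqref{eqn:slack}, the policy with the smallest right-hand side costs at most
\[ (1+\eps)^2 \cdot \frac{5}{6W} \cdot \opt\eqref{eqn:relax} ~~\leq~~ \frac{5}{6 \ln 2} \cdot \opt\eqref{eqn:relax} \ . \]

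\end{document}
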